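\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\Ln}{\Lambda_n}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Hodge--Riemann relations for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Macdonald polynomials whose diagrams fit in a rectangle span a
two-parameter deformation of the cohomology ring of a Grassmannian.
We realize this ring by characteristic classes of a two-sided action on
the unitary group. We prove that it satisfies the hard Lefschetz theorem
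and the Hodge--Riemann relations for all rectangles and all real
$0\le q,t<1$ with $q+t\le1$. For Jack polynomials, we derive the same
conclusion from interpolation.
\end{abstract}

\section{Introduction}

Okounkov \cite{O1} diagonalized the Fourier pairing in the basis of
interpolation Macdonald polynomials $I_\mu$. For $0<q,t<1$, his formula
gives the square of $I_\mu$ the sign $(-1)^{|\mu|}$. Signs that alternate
with the degree are typical of Hodge theory. They lead to an old
question: how much of Schubert calculus survives when Schur polynomials
are replaced by Macdonald polynomials $P_\la$?

The ring to look at is
$$
A=\Ln\big/\operatorname{span}\{P_\la:\ \la_1>m\}\,,
$$
where $\Ln$ is the algebra of real symmetric polynomials in $n$ variables.
Its structure constants are the $(q,t)$ Littlewood--Richardson
coefficients. For $q=t$ it is the cohomology of a Grassmannian, and $e_1$
is the hyperplane class.

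Our main result, Theorem \ref{T1}, says that $(A,e_1)$ satisfies the hard
Lefschetz theorem and the Hodge--Riemann relations whenever $0\le q,t<1$
and $q+t\le1$. Continuity gives this only near the diagonal $q=t$, in a
neighborhood that depends on $n$ and $m$. Our region does not depend on
the rectangle. It contains the Hall--Littlewood case $q=0$, the
$q$-Whittaker case $t=0$, and all points at which $1/q$ and $1/t$ are
prime powers. Along the way we identify the structure constants with
ratios of characteristic numbers, for all $0\le q,t<1$
(Theorem \ref{T2}).

For $q=t$, the Lefschetz theorem was brought into combinatorics by
Stanley \cite{S1} and was given an elementary proof by Proctor \cite{Pr},
using an explicit action of $\mathfrak{sl}_2$. Kerov's operators extend
that action to Jack polynomials, see \cite{Pe}. We know of no such action,
and no earlier Lefschetz theorem of this kind, for independent $q$ and $t$.
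Hodge theory with real parameters is familiar from the work of McMullen
\cite{Mc} and of Elias and Williamson \cite{EW}. Their proofs are
inductive, while ours is geometric.

We embed $A$, as a module over $e_1$, in the cohomology of a K\"ahler
quotient by a possibly non-closed subgroup of a torus. Several ingredients
are borrowed. The cohomology of biquotients was computed by Eschenburg
\cite{E}, and K\"ahler structures on some of them were found in
\cite{GKZ}. Trading a nonabelian group for its torus at the cost of a
Vandermonde factor is the method of Ellingsrud and Str\o mme \cite{ES} and
Martin \cite{Ma}. Here the nonabelian group does not act, but the
submanifold that carries the Vandermonde class still exists. Irrational
parameters are handled by the Hodge theory of foliations \cite{EK}, as was
done for polytopes in \cite{BZ}. The construction was suggested by the
Chow rings of stacks of zips \cite{B,PWZ}, with two different powers of
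Frobenius on the two blocks.

Two natural statements are not proved here. The first is the
nonnegativity of the structure constants, which for Jack polynomials is
part of Stanley's conjecture \cite{S2}; see \cite{Sa} for recent work on
the case of multiplicity one. The second is Theorem \ref{T1} for $q+t>1$.
In that range we treat $n=2$ in Section \ref{two}. In Section \ref{jack}
we use the polynomials $I_\mu$ to prove a substitute for all $n$, which
gives the full result for Jack polynomials.

\section{Two variables}\label{two}

\subsection{}

We first look at $n=2$, where everything reduces to a moment problem. The
top degree of $A$ is $2m$. The coefficient of $e_2^m$ in a class $f$ of
this degree is the average of $f/e_2^m$ over the torus $|x_1|=|x_2|=1$
with respect to Macdonald's weight. On the torus, the function
$$
u=e_1^2/e_2=|x_1+x_2|^2
$$
is nonnegative. Thus the top coefficient of $e_1^{2j}e_2^{m-j}$ is the
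$j$th moment $M_j$ of a positive measure on $[0,4]$ with infinite support.

\subsection{}

For $i\le m$, the degree $i$ part of $A$ has the basis $e_1^{i-2a}e_2^a$,
$0\le a\le i/2$. In this basis, the top coefficient of $fg\,e_1^{2m-2i}$
is the bilinear form with matrix
$$
\big[M_{m-a-b}\big]_{0\le a,b\le i/2}\,.
$$
This Hankel matrix is positive definite. Hence multiplication by
$e_1^{2m-2i}$ is injective in degree $i$. The dimensions increase only in
even degrees, so positivity is also what the Hodge--Riemann relations
require.

For $n,m\ge3$ there are primitive classes of odd degree. The forms are
then indefinite, and positivity of the weight no longer settles the matter.

\section{Macdonald polynomials in a rectangle}

\subsection{}

Fix $n,m\ge1$ and $0\le q,t<1$, and set $N=n+m$ and $d=nm$. Let
$(f,g)$ be the average of $f\bar g$ over the torus $|x_i|=1$ with respect
to the weight
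$$
\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\,.
$$
We use the following facts from \cite[Chapter VI]{M}. Extend $P_\la$ to
weakly decreasing integer vectors by $P_{\la+(1^n)}=e_nP_\la$. These
Laurent polynomials are orthogonal, and
$$
e_n^m\,P_\la(x^{-1})=P_{\la^\vee}(x)\,,\qquad
\la^\vee=(m-\la_n,\dots,m-\la_1)\,.
$$
The product $e_1P_\mu$ is a combination, with positive coefficients, of
all $P_\la$ such that $\la/\mu$ is a single square. Finally, define $g_r$
by
\begin{equation}\label{g}
\sum_{r\ge0}g_ru^r=\exp\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,
\frac{p_ru^r}{r}\,,
\end{equation}
where $p_r$ are the power sums. For a partition $\la$, the polynomial
$P_\la$ is a linear combination of products $g_{\mu_1}g_{\mu_2}\cdots$ with
$\mu_1\ge\la_1$.

Put $\int_Af=(f,e_n^m)$. Then
\begin{equation}\label{PD}
\int_AP_\la P_\mu=(P_\mu,P_{\la^\vee})\,.
\end{equation}
So the span of the $P_\la$ with $\la_1>m$ is the radical of the form
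$\int_Afg$ on $\Ln$. In particular it is an ideal. The quotient
$$
A=A^0\oplus A^1\oplus\dots\oplus A^d
$$
has the basis $\{P_\la\}_{\la\subset(m^n)}$ and satisfies Poincar\'e
duality. The rule for multiplication by $e_1$ gives
\begin{equation}\label{vol}
\int_Ae_1^d>0\,.
\end{equation}

\subsection{}

A class $f\in A^i$, where $i\le d/2$, is called \emph{primitive} if
$e_1^{d-2i+1}f=0$.

\begin{Theorem}\label{T1}
Let $0\le q,t<1$ and $q+t\le1$. For every $i\le d/2$, the map
$$
e_1^{d-2i}:A^i\to A^{d-i}
$$
is an isomorphism, and every nonzero primitive $f\in A^i$ satisfies
\begin{equation}\label{HR}
(-1)^i\int_Af^2\,e_1^{d-2i}>0\,.
\end{equation}
\end{Theorem}

Proposition \ref{P1} below identifies the defining ideal of $A$, so we
obtain

\begin{Corollary}
For these $q$ and $t$, the complete intersection
$\Ln/(g_{m+1},\dots,g_{m+n})$ has the strong Lefschetz property: all the
maps $e_1^r:A^i\to A^{i+r}$ have maximal rank.
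\end{Corollary}

For $q=0$ and $t=1/p$, a rescaling of the basis $P_\la$ turns its
structure constants into Hall numbers \cite[III.3]{M}. This gives

\begin{Corollary}
Let $p$ be a prime and $i\le d/2$. For $\la,\mu\subset(m^n)$ with
$|\mu|=i$ and $|\la|=d-i$, count the chains
$$
G=G_0\supset G_1\supset\dots\supset G_{d-2i}\,,\qquad[G_{j-1}:G_j]=p\,,
$$
in an abelian $p$-group $G$ of type $\la$ whose last term has type $\mu$.
The square matrix formed by these numbers is invertible.
\end{Corollary}

The rest of this section is the proof of Theorem \ref{T1}. We first find
$A$ in the cohomology of a quotient of $U(N)$. We then place this quotient
inside a K\"ahler one.

\subsection{}

Introduce the notation
$$
z=(x_1,\dots,x_n,y_1,\dots,y_m)\,,\qquad
\tau=\operatorname{diag}(\underbrace{t,\dots,t}_n,
\underbrace{q,\dots,q}_m)\,,
$$
and consider the ring
$$
R=\R[z]\big/\big(f(z)-f(\tau z):\ f\in\Lambda_N\big)\,.
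$$
The group $W=S_n\times S_m$ acts on it. Set
$$
\V=\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_i-y_j)\,,\qquad
\ell=\deg\V=\binom n2+\binom m2\,.
$$

\begin{Proposition}\label{P1}
The ring $R$ is finite-dimensional, and its top graded piece is
one-dimensional of degree $d+\ell$. The map $f\mapsto f(x)$ gives
isomorphisms
$$
A=\Ln/(g_{m+1},\dots,g_{m+n})\cong R^W\,,
$$
and multiplication by $\V$ is injective on $R^W$.
\end{Proposition}

\begin{proof}
The ideal defining $R$ is generated by the $N$ invariants
\begin{equation}\label{rel}
(1-t^r)\,p_r(x)+(1-q^r)\,p_r(y)\,,\qquad r=1,\dots,N\,,
\end{equation}
and contains these elements for all $r\ge1$. At a common complex zero,
$\tau z$ is a permutation of $z$, which forces $z=0$. Hence \eqref{rel} is
a regular sequence in each of the polynomial rings $\R[z]$ and $\R[z]^W$.
The Hilbert series show that the top piece of $R$ is one-dimensional of
degree $\binom N2=d+\ell$, and that $\dim R^W=\binom Nn$.

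By \eqref{g}, the vanishing of \eqref{rel} is equivalent to
$$
\sum_rg_r(x)\,u^r\equiv\prod_{j=1}^m(1-uy_j)\mod u^{N+1}\,.
$$
This eliminates the symmetric functions of $y$ and leaves
$R^W=\Ln/(g_{m+1},\dots,g_N)$. In $R^W$ the same identity holds to all
orders in $u$. Thus $g_r=0$ there for all $r>m$, and so $P_\la=0$ for
$\la_1>m$. The resulting surjection $A\to R^W$ is bijective because
$\dim A=\binom Nn$.

Finally, the anti-invariants $\V\,\R[z]^W$ form a free direct summand of
the $\R[z]^W$-module $\R[z]$. Tensoring with $R^W$ proves the last claim.
\end{proof}

\subsection{}

Suppose that $\ft=\R^N$ acts on a compact oriented manifold $Y$ through a
homomorphism to a compact torus of diffeomorphisms. Suppose also that the
action is locally free, that is, the vector field of every nonzero
$\gamma\in\ft$ vanishes nowhere. A differential form is \emph{basic} if it
is invariant and is killed by contraction with these fields. Write
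$H_b(Y)$ for the cohomology of real basic forms. When the image of $\ft$ is
closed, this is the cohomology of the orbifold $Y/\ft$.

An invariant metric defines a connection $\eta=(\eta_1,\dots,\eta_N)$,
namely the orthogonal projection of $TY$ onto $\ft$. The classes
$$
z_i=[d\eta_i]\in H^2_b(Y)
$$
do not depend on the connection, and they are compatible with restriction
to invariant submanifolds. For a basic class $u$, we denote by $\int_Yu$
the integral of $u\wedge\eta_1\wedge\dots\wedge\eta_N$. It is well defined
by Stokes' formula, because basic forms vanish in degrees above
$\dim Y-N$.

We identify vectors with diagonal matrices and let $\gamma\in\ft$ act on
$U(N)$ by
\begin{equation}\label{act}
k\mapsto e^{\ii\tau\gamma}\,k\,e^{-\ii\gamma}\,.
\end{equation}
This action is locally free, since $\tau\gamma$ is conjugate to $\gamma$
only for $\gamma=0$.

\begin{Theorem}\label{T2}
For all $0\le q,t<1$, the classes $z_i$ identify $H_b(U(N))$ with $R$.
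There is a constant $C\ne0$ such that
\begin{equation}\label{char}
\int_{U(N)}\V\,f(x)=C\int_Af\,,\qquad f\in\Ln\,.
\end{equation}
\end{Theorem}

In view of \eqref{PD}, the coefficient of $P_\nu$ in $P_\la P_\mu$, for
$\nu\subset(m^n)$, is therefore the ratio of the characteristic numbers
$\int\V P_\la P_\mu P_{\nu^\vee}$ and $\int\V P_\nu P_{\nu^\vee}$.

\begin{proof}
We adapt the computation of \cite{E}. Let $T$ be the diagonal torus, and
let $T\times T$ act by $k\mapsto gkh^{-1}$. The Cartan complex
$$
K=\R[z',z]\otimes\Omega(U(N))^{T\times T}
$$
of this action computes the equivariant cohomology of the flag manifold.
By Borel's presentation,
$$
H(K)=\R[z',z]\big/\big(f(z)-f(z'):\ f\in\Lambda_N\big)\,.
$$
This ring is Cohen--Macaulay of dimension $N$. Its quotient by the $N$
linear forms $z'-\tau z$ is the finite-dimensional ring $R$. Hence these
forms are a regular sequence on $H(K)$. They are also regular on $K$, so
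the cohomology of $K/(z'-\tau z)K$ is $R$.

The complex $K/(z'-\tau z)K$ is contained in the Cartan complex
$\R[z]\otimes\Omega(U(N))^{\ft}$ of the action \eqref{act}. The inclusion
is a quasi-isomorphism, as one sees by filtering by polynomial degree:
the forms invariant under any compact torus compute de Rham cohomology.
Cartan's theorem \cite[Chapter 5]{GS} says that, in the presence of a
connection, the Cartan complex computes basic cohomology, and the
variables $z_i$ go to the curvature classes up to a common sign. This
proves the first claim.

The functional $\int_{U(N)}$ is nonzero on the top piece of $R$: apply it
to the contraction of the Haar form with a basis of $\ft$. By Proposition
\ref{P1}, this piece is $\V A^d$. So both sides of \eqref{char} define
nonzero functionals on $A$ supported on the line $A^d$.
\end{proof}

\subsection{}\label{hodge}

We will use the following theorem of El Kacimi-Alaoui
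\cite[Section 3.4]{EK}. Let a compact connected manifold $Z$ carry a
transversally K\"ahler foliation of complex codimension $r$, with
transverse K\"ahler form $\omega$, and assume that $H_b^{2r}(Z)\ne0$. Then
basic cohomology is finite-dimensional, each basic class has a unique
basic harmonic representative, and the K\"ahler identities hold.
Consequently, just as on a compact K\"ahler manifold:
\begin{enumerate}
\item[(a)] the pairing $\int_Zuu'$ on $H_b(Z)$ is nondegenerate;
\item[(b)] $\omega^{r-2p}$ is injective on $H_b^{2p}(Z)$ for $2p\le r$;
\item[(c)] if $2p\le r$ and $u\ne0$ is a real class of type $(p,p)$ with
$\omega^{r-2p+1}u=0$, then $(-1)^p\int_Zu^2\,\omega^{r-2p}>0$.
\end{enumerate}
Here $Z$ is oriented so that $\int_Z\omega^r>0$.

\subsection{}

Let $X$ be the set of pairs $(S,v)$, where $S\subset\C^N$ is a subspace of
dimension $m$ and $v$ is an $N\times N$ matrix whose columns satisfy
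$$
v_1,\dots,v_n\in S^\perp\,,\qquad v_{n+1},\dots,v_N\in S\,.
$$
The map $(S,v)\mapsto(S;v_1^*,\dots,v_n^*;v_{n+1},\dots,v_N)$ identifies
$X$ with a holomorphic vector subbundle of
$$
\operatorname{Gr}(m,N)\times\big((\C^N)^*\big)^n\times\big(\C^N\big)^m\,.
$$
Give $X$ the K\"ahler form $\omega$ induced from the invariant form on the
Grassmannian and the flat forms on the other factors. Let $\Pi$ be the
orthogonal projector onto $S$. We normalize the forms so that the rotation
of a linear holomorphic coordinate $w$ has moment map $|w|^2$, and the
moment map of the Grassmannian is $\Pi$.

The formula
$$
(S,v)\mapsto\big(e^{\ii\tau\gamma}S,\ e^{\ii\tau\gamma}\,v\,
e^{-\ii\gamma}\big)
$$
defines an action of $\ft$ on $X$ by holomorphic isometries. Put
$$
\sigma=(1^n,(-1)^m)\,,\qquad\varepsilon=(0^n,1^m)\,,
$$
where exponents denote repetition. The moment map $\Phi:X\to\R^N$ is given
by
\begin{equation}\label{mom}
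\Phi\cdot\gamma=\sum_{h,i}\sigma_i\,|v_{hi}|^2\,(\gamma_i-\tau_h\gamma_h)
+\sum_h\tau_h\gamma_h\,\Pi_{hh}\,,
\end{equation}
or, in components, by
\begin{equation}\label{mom2}
\Phi_h=\sigma_h\,|v_h|^2-\tau_h\,(v\sigma v^*-\Pi)_{hh}\,.
\end{equation}
This map is proper. Indeed, \eqref{mom2} implies
$$
\sum_h|v_h|^2\le\sum_h|\Phi_h|+\max(q,t)\Big(\sum_h|v_h|^2+m\Big)\,.
$$
We will work with a level set
\begin{equation}\label{level}
\Phi=\theta+\varepsilon\,,\qquad\theta=(a^n,b^m)\,.
\end{equation}
The next two lemmas say how to choose the real numbers $a$ and $b$.

\subsection{}

The hypothesis $q+t\le1$ is used only in the following lemma.

\begin{Lemma}\label{L1}
There is a nonempty open set of $(a,b)\in\R^2$ such that, for every doubly
stochastic matrix $D$, the vector $s=(1-\tau D)^{-1}\theta$ satisfies
$$
s_1,\dots,s_n>0\,,\qquad s_{n+1},\dots,s_N<-1\,.
$$
\end{Lemma}

\begin{proof}
Choose $u$ with $t\le u\le1-q$, with both inequalities strict if $q+t<1$.
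Take $a=(1-t)u$ and $b=(1-q)(u-1)$. The map $s\mapsto\theta+\tau Ds$ is a
contraction in the maximum norm, and it sends the cube $[u-1,u]^N$ into
itself. So its fixed point $s$ lies in this cube, and
\begin{equation}\label{gap}
s_i\ge u-t\ge0\quad(i\le n)\,,\qquad s_j\le u-1+q\le0\quad(j>n)\,.
\end{equation}

We claim that no coordinate of $s$ vanishes. This is clear if $q+t<1$.
Let $q+t=1$, so that $q,t>0$, and suppose that $s_i=0$ for some $i\le n$.
Then row $i$ of $D$ is supported on $E=\{h:s_h=u-1\}$. By \eqref{gap},
every $h\in E$ exceeds $n$, and the equation for $s_h$ shows that row $h$
is also supported on $E$. The rows indexed by $E$ thus exhaust the total
mass of the columns indexed by $E$. This is a contradiction, since
$i\notin E$. The case $s_j=0$ with $j>n$ is symmetric.

The doubly stochastic matrices form a compact set. Hence a large positive
multiple of $(a,b)$ has the required property, and so do all nearby points.
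\end{proof}

\begin{Lemma}\label{L2}
For $(a,b)$ outside a finite union of lines, the action of $\ft$ on the
level set \eqref{level} is locally free.
\end{Lemma}

\begin{proof}
The vector field of $\gamma$ vanishes at $(S,v)$ if and only if
$$
v_{hi}\ne0\ \Rightarrow\ \gamma_i=\tau_h\gamma_h\,,\qquad
\Pi_{hi}\ne0\ \Rightarrow\ \tau_i\gamma_i=\tau_h\gamma_h\,.
$$
Only finitely many subspaces of $\ft$ arise in this way. Since
$\tau_h\ge0$, each of them is stable under taking absolute values of
coordinates. In each nonzero one, fix a nonzero vector $\gamma$ with
nonnegative coordinates.

At a zero of the field of $\gamma$, the first sum in \eqref{mom} vanishes.
The second is the trace of $\tau\gamma$ on the invariant subspace $S$, so
it takes one of finitely many values. If this zero lies on the level set
\eqref{level}, then
$$
a\,(\gamma_1+\dots+\gamma_n)+(b+1)\,(\gamma_{n+1}+\dots+\gamma_N)
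$$
is one of those values. The two coefficients are not both zero, so this
confines $(a,b)$ to finitely many lines.
\end{proof}

From now on, $(a,b)$ satisfies the conclusions of both lemmas. Local
freeness makes $\theta+\varepsilon$ a regular value of $\Phi$, so the level
set is a compact manifold.

\subsection{}

The matrix $G=v^*v$ is block diagonal, with blocks of sizes $n$ and $m$.
Let $F:X\to\C^\ell$ record the entries $G_{ij}$, $i<j$, inside the blocks.
The action of $\gamma$ multiplies $G_{ij}$ by
$e^{\ii(\gamma_i-\gamma_j)}$. Define
$$
M=\{\Phi=\theta+\varepsilon,\ F=0\}\,.
$$

\begin{Lemma}\label{L3}
The map $(\Phi,F)$ is a submersion along $M$, and $M$ is equivariantly
diffeomorphic to $U(N)$ with the action \eqref{act}.
\end{Lemma}

\begin{proof}
If $F=0$, the columns of $v$ are orthogonal. We can then write
$v=k\,c^{1/2}$, where $c$ is diagonal and nonnegative, $k$ is unitary, and
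the last $m$ columns of $k$ span $S$. Put
$$
s=\sigma c-\varepsilon\,,\qquad D=\big[\,|k_{hi}|^2\big]\,.
$$
We have $v\sigma v^*-\Pi=k\,s\,k^*$. By \eqref{mom2}, equation
\eqref{level} becomes
$$
(1-\tau D)\,s=\theta\,.
$$
For each $k\in U(N)$ this has a unique solution, and by Lemma \ref{L1} all
the corresponding $c_i$ are strictly positive. In particular, $v$ is
invertible on $M$.

The polar decomposition $v=kG^{1/2}$ identifies the open set
$\{\det v\ne0\}\subset X$ with the product of $U(N)$ and the cone of
positive definite block diagonal matrices. The action on $k$ is
\eqref{act}, and we have just seen that $M$ is the graph of a smooth
function of $k$. For fixed $k$, the map $(\Phi,F)$ is affine in $G$, because
$v\sigma v^*=k\sigma Gk^*$. Its linear part is injective since $1-\tau D$
is invertible. It is therefore bijective, as $n^2+m^2=N+2\ell$.
\end{proof}

\subsection{}

Let $Z$ be the connected component of the level set that contains $M$, and
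let $\eta$ be the connection defined by the metric of $X$. Its kernel is
the maximal complex subbundle of $TZ$. The form $\omega|_Z$ is closed and
basic, and K\"ahler reduction \cite{HKLR}, which is a local construction,
makes the orbit foliation transversally K\"ahler. Its complex codimension
is
$$
r=\dim_\C X-N=nm+n^2+m^2-N=d+2\ell\,.
$$
The form $\omega^r\wedge\eta_1\wedge\dots\wedge\eta_N$ is a volume form.
Hence $H_b^{2r}(Z)\ne0$, and Section \ref{hodge} applies.

The classes $z_i$ have type $(1,1)$. Indeed, the bracket of two vector
fields of type $(1,0)$ tangent to $Z$ is again such a field. All of these
fields are killed by $\eta$, so $d\eta$ has no $(2,0)$ part, and it is
real.

By Theorem \ref{T2} and Lemma \ref{L3}, restriction to $M$ is a surjective
homomorphism
$$
\rho:H_b(Z)\to R\,,\qquad z_i\mapsto z_i\,.
$$
The group $W$ acts on $X$ by $(S,v)\mapsto(wS,wvw^{-1})$. It preserves
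$M$, $Z$, $\omega$ and the metric, and it permutes the $\eta_i$. Therefore
$\rho(\omega)$ is $W$-invariant. By Proposition \ref{P1},
\begin{equation}\label{kappa}
\rho(\omega)=\kappa\,e_1(x)
\end{equation}
for some real number $\kappa$.

\subsection{}

The submanifold $M$ is Poincar\'e dual to the Vandermonde class, in the
following sense.

\begin{Lemma}\label{L4}
For a suitable orientation of $M$ and all $u\in H_b(Z)$,
$$
\int_Z\V\,u=(2\pi)^\ell\int_M\rho(u)\,.
$$
\end{Lemma}

\begin{proof}
Take a component $G_{ij}$ of $F$. Where it is nonzero, the form
$$
\psi=d\arg G_{ij}-\eta_i+\eta_j
$$
is basic. Let $\chi=\chi_0(|G_{ij}|/\delta)$, where the smooth function
$\chi_0$ equals $1$ near $0$ and vanishes on $[1,\infty)$. Then
$$
\Theta_{ij}=d(\eta_i-\eta_j)+d\big((1-\chi)\psi\big)
=\chi\,d(\eta_i-\eta_j)-d\chi\wedge\psi
$$
is a smooth closed basic form on $Z$. It represents $z_i-z_j$ and is
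supported where $|G_{ij}|\le\delta$. The product of the $\ell$ forms
$\Theta_{ij}$ represents $\V$, and its support shrinks to $M$ as
$\delta\to0$.

By Lemma \ref{L3}, the $G_{ij}$ are coordinates on $Z$ transverse to $M$.
In the plane of the coordinate $G_{ij}$, the term
$-d\chi\wedge d\arg G_{ij}$ has integral $2\pi$ and bounded total mass.
The other terms of $\Theta_{ij}$ have total mass $O(\delta)$. Letting
$\delta\to0$ proves the formula.
\end{proof}

\subsection{}

We can now finish the proof of Theorem \ref{T1}. If $\rho(u)=0$, then
Lemma \ref{L4} gives $\int_Z\V uu'=0$ for all $u'$, and so $\V u=0$ by
(a). Thus $\V u$ depends only on $\rho(u)$, and we get a well-defined map
$$
j:A^i\to H_b^{2(i+\ell)}(Z)\,,\qquad j(f)=\V\,f(x)\,.
$$
Its values are real classes of type $(i+\ell,i+\ell)$. By \eqref{kappa},
Lemma \ref{L4} and \eqref{char},
\begin{equation}\label{j}
\omega\,j(f)=\kappa\,j(e_1f)\,,\qquad
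\int_Zj(f)\,j(g)=C'\int_Afg\,,
\end{equation}
with $C'\ne0$. The second identity shows that $j$ is injective.

Put $p=i+\ell$. The essential point is the equality
$$
r-2p=d-2i\,,
$$
which says that $j$ matches the middle degrees of $A$ and $H_b(Z)$. For
$0\ne f\in A^i$, property (b) gives
$$
\kappa^{d-2i}\,j(e_1^{d-2i}f)=\omega^{r-2p}\,j(f)\ne0\,.
$$
The case $i=0$ shows that $\kappa\ne0$. In general, $e_1^{d-2i}$ is
injective on $A^i$. It is bijective because $\dim A^i=\dim A^{d-i}$.

If $f$ is also primitive, then $\omega^{r-2p+1}j(f)=0$. By (c) and
\eqref{j},
$$
(-1)^\ell\,C'\kappa^{d-2i}\cdot(-1)^i\int_Af^2\,e_1^{d-2i}>0\,.
$$
The sign of $(-1)^\ell C'\kappa^{d-2i}$ does not depend on $i$. Taking
$f=1$ and using \eqref{vol}, we see that it is positive. This proves
\eqref{HR} and Theorem \ref{T1}. \qed

\section{Interpolation and Jack polynomials}\label{jack}

\subsection{}

The Jack limit $q=t^\alpha\to1$ is far from the region $q+t\le1$, but it
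can be reached by a triangularity argument in the spirit of \cite{O1}. We
treat two cases together. In the Macdonald case, $0<q,t<1$ are arbitrary
and
$$
\wh\la_i=q^{\la_i}t^{n-i}\,,\qquad\E=\prod_i(x_i;q)_\infty^{-1}\,.
$$
In the Jack case, $\alpha>0$, the ring $A$ is defined by means of the
weight $\prod_{i<j}|x_i-x_j|^{2/\alpha}$, and
$$
\wh\la_i=\la_i+(n-i)/\alpha\,,\qquad\E=\exp(e_1)\,.
$$

We recall the following facts from \cite{L,O2,OO}. The interpolation
polynomial $I_\mu\in\Ln$ has top homogeneous part $P_\mu$, and
$I_\mu(\wh\la)=0$ unless $\mu\subset\la$. The value $I_\mu(\wh\mu)$ is
nonzero. In the Macdonald case it is a monomial in $q^{\pm1},t^{\pm1}$
times
\begin{equation}\label{hook}
\prod_{\square\in\mu}\big(q^{a(\square)+1}t^{l(\square)}-1\big)\,,
\end{equation}
where $a$ and $l$ are the arm and leg lengths. Finally,
$\E=\sum_\la b_\la P_\la$ with all $b_\la>0$, and
\begin{equation}\label{binom}
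P_\mu\,\E=\sum_\la\frac{b_\la}{b_\mu}\,
\frac{I_\mu(\wh\la)}{I_\mu(\wh\mu)}\,P_\la\,.
\end{equation}

\begin{Proposition}\label{P2}
In both cases, the form $\int_Afg\,\E$ is nondegenerate on
$A^0\oplus\dots\oplus A^j$ for every $j$, and its signature there is
$\sum_{i\le j}(-1)^i\dim A^i$.
\end{Proposition}

\begin{proof}
Order the partitions in $(m^n)$ by size. By \eqref{PD} and \eqref{binom},
the matrix of the form in the basis $P_\mu$ is obtained from
\begin{equation}\label{gram}
\Big[\,I_\mu\big(\wh{\nu^\vee}\big)\big/I_\mu(\wh\mu)\,\Big]_{\mu,\nu}
\end{equation}
by multiplying rows and columns by positive numbers.

The points $\wh{\nu^\vee}$ form a reflected copy of the interpolation
grid. In the two cases respectively, put
\begin{align*}
I'_\mu(x)&=c^{|\mu|}\,I_\mu(x/c;q^{-1},t^{-1})\,,&c&=q^mt^{n-1}\,,\\
I'_\mu(x)&=(-1)^{|\mu|}\,I_\mu(c-x)\,,&c&=m+(n-1)/\alpha\,.
\end{align*}
Then $I'_\mu(\wh{\nu^\vee})=0$ unless $\mu\subset\nu$. Since $P_\mu$ is
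unchanged by inverting $q$ and $t$, the top part of $I'_\mu$ is again
$P_\mu$. Hence $I_\mu-I'_\mu$ is a combination of the $I'_\la$ with
$|\la|<|\mu|$. Those with $\la\not\subset(m^n)$ vanish at all the points in
\eqref{gram}.

It follows that \eqref{gram} is a lower triangular matrix times an upper
triangular one. The ratios of its consecutive leading principal minors are
$I'_\mu(\wh{\mu^\vee})/I_\mu(\wh\mu)$. This number equals $(-1)^{|\mu|}$ in
the Jack case, and has that sign in the Macdonald case by \eqref{hook}.
\end{proof}

\subsection{}

In the Jack case $\E$ is the exponential of the Lefschetz operator, and
Proposition \ref{P2} gives the following result. It can also be extracted
from Kerov's operators \cite{Pe}.

\begin{Theorem}\label{T3}
The conclusions of Theorem \ref{T1} hold for Jack polynomials with any
parameter $\alpha>0$.
\end{Theorem}

\begin{proof}
If $f\in A^i$ and $e_1^{d-2i}f=0$, then $f\E$ has no components of degree
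$d-i$ or higher. So $f$ lies in the radical of the form on
$A^0\oplus\dots\oplus A^i$, and $f=0$. This proves the hard Lefschetz
theorem.

In each degree $i\le d/2$, choose a basis of primitive classes that is
orthogonal for $\int_Afg\,e_1^{d-2i}$. Let $s_f=\pm1$ be the sign of this
form on a basis vector $f$. Then $A$ is the direct sum of the strings
$\R[e_1]f$, and they are mutually orthogonal for the form of Proposition
\ref{P2}. On one string, that form is a positive multiple of $s_f$ times
the corresponding form for $n=1$ and $m=d-2i$.

Let $j\le d/2$. Applying Proposition \ref{P2} to each string, we find that
adjoining $A^j$ changes the signature by
$$
\sum_{\deg f\le j}(-1)^{j-\deg f}\,s_f\,.
$$
This sum has $\dim A^j$ terms. By Proposition \ref{P2} for $A$ itself, it
equals $(-1)^j\dim A^j$. Hence $s_f=(-1)^{\deg f}$ for every $f$.
\end{proof}

\end{document}
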